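# The square function theorem for Hardy spaces of Dirichlet series, via the wave equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Brevig and Perfekt's square function characterization of $\mathscr H^p$ for all $0<p<\infty$. The area integral, viewed as a function of the vertex of its cone, solves the wave equation. One integration by parts then leads to both inequalities. The proof uses no maximal function and does not assume the classical area theorem. We also give direct proofs of their matrix embedding theorem and its main applications.

## 1. Statement and earlier work

Let $\mathbb T^\infty$ be the compact group of completely multiplicative functions $\chi:\mathbb N\to\mathbb T$, and let $\mathbb E$ denote integration against its Haar probability measure. For a Dirichlet series $f(s)=\sum a_nn^{-s}$, with $s=\sigma+it$, put
$$f_\chi(s)=\sum a_n\chi(n)n^{-s}.$$
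The space $\mathscr H^p$ is the completion of the Dirichlet polynomials under $\|f\|_p=(\mathbb E|f_\chi(0)|^p)^{1/p}$. We use only its standard realization: it is a space of Dirichlet series that converge absolutely for $\sigma>1/2$, and the evaluations $f\mapsto f_\chi(s)$ are continuous there [3, 4].

Call a somewhere convergent Dirichlet series $f$ *admissible* if $f_\chi$ continues analytically to $\sigma>0$ for almost every $\chi$. For such $f$, define
$$Sf(\chi)=\Big(\int_\Gamma|f_\chi'|^2\,dA\Big)^{1/2},\qquad \Gamma=\{\sigma+it:|t|<\sigma\},\quad dA=d\sigma\,dt.$$
This function is measurable, since the continuation is given by Taylor expansions about large real points. The constants in $\lesssim$ and $\asymp$ depend only on $p$.

**Theorem A** ([1, Theorem 8]). *Let $0<p<\infty$. A Dirichlet series $f$ belongs to $\mathscr H^p$ if and only if it is admissible and $Sf\in L^p(\mathbb T^\infty)$. In that case*
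$$\|f\|_p^p\asymp|a_1|^p+\mathbb E(Sf)^p. \tag{1}$$

A vertical translation by $i\tau$ amounts to replacing $\chi(n)$ by $\chi(n)n^{-i\tau}$, which preserves Haar measure. Hence
$$\mathbb E\int_{\mathbb R}\Big(\int_{i\tau+\Gamma}|f_\chi'|^2\,dA\Big)^{p/2}\frac{d\tau}{1+\tau^2}=\pi\,\mathbb E(Sf)^p,$$
so (1) is exactly the equivalence stated in [1].

**Earlier proofs.** The paper [1] rests on two theorems: Theorem A and an elementary matrix embedding theorem. The analytic difficulty lies in Theorem A. Its original proof used the false assertion that $(1+\tau^2)^{-1}$ is a Muckenhoupt weight.

The simplest correct proof I know is in Brevig and Perfekt's corrigendum [2]. It applies the Fefferman–Stein square function theorem [5] and the Burkholder–Gundy–Silverstein maximal theorem [6] to $f_\chi(s)(s+1)^{-2/p}$. Differentiating the extra factor produces an error term, which is estimated with the help of a Hardy convexity theorem for $\mathscr H^p$. The lower bound then follows from a compactness argument and an induction on the coefficients. The classical area theorem behind that proof is due, for analytic functions, to Calderón [7], whose argument uses the maximal theorem and duality.

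**What is new.** Section 2 replaces all of these ingredients, including the classical theorems, by one calculus argument. Its key step is Lemma 3, which I have not found in the literature. Section 3 passes from polynomials to series. It also proves that $Sf\in L^p$ implies $f\in\mathscr H^p$, an implication asserted in [1], whereas [2, Theorem B] assumes $f\in\mathscr H^p$. Section 4 treats the matrix embedding theorem and the applications to weak products. It is not needed for Theorem A.

**Borrowed ideas.** Lemma 1 is the Hardy–Stein computation, and Lemma 2 is d'Alembert's formula. Viewing a square function as the boundary value of a logarithmically subharmonic function is an idea I know from Pavlović [8]. Taking powers of $|f|^2$ plus a multiple of the squared area function imitates the Itô-calculus proof of the martingale inequalities by Getoor and Sharpe [9].

## 2. Proof of (1) for polynomials

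The functions $h(\chi,s)$ in this section are smooth in $s$, with derivatives jointly continuous in $(\chi,s)$. For each of them, a vertical translation amounts to a rotation of $\chi$. Thus $m(\sigma)=\mathbb Eh(\chi,\sigma+it)$ does not depend on $t$. In particular $\mathbb Eh_t=0$, so **we may integrate by parts in $t$ under $\mathbb E$**. From now on we usually suppress $\chi$.

Write
$$L(h)=\int_0^\infty\sigma\,\mathbb Eh(\sigma)\,d\sigma .$$
Suppose that $\Delta h\ge0$ and that $m$ has a finite limit at infinity. Then $m''=\mathbb E\Delta h\ge0$ and $m'(\infty)=0$. Integrating twice gives
$$m(0)-m(\infty)=L(\Delta h)\ge0. \tag{2}$$

Put $r=p/2$. Let $f\neq0$ be a Dirichlet polynomial with $a_1=0$, and define
$$u(s)=|f_\chi(s)|^2,\qquad v(s)=2\int_{s+\Gamma}|f_\chi'|^2\,dA .$$
We have $v>0$, and $u$, $v$ and their derivatives decay exponentially as $\sigma\to\infty$. With the notation
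$$M(w)=\mathbb E\,w(0)^r,$$
our goal is $M(u)\asymp M(v)$. Both quantities are finite.

**Lemma 1.** *Let $w=\alpha u+\beta v$, where $\alpha,\beta\ge0$ are not both zero. Then*
$$|\nabla w|^2\le w\,\Delta w\qquad\text{and}\qquad M(w)\asymp L(w^{r-1}\Delta w).$$

*Proof.* We have $w=\|F\|^2$, where
$$F(s)=\big(\sqrt\alpha\,f_\chi(s),\ \sqrt{2\beta}\,f_\chi'(s+\cdot)\big)$$
is analytic with values in $\mathbb C\oplus L^2(\Gamma)$. So $\Delta w=4\|F'\|^2$ and $|\nabla w|^2=4|\langle F',F\rangle|^2\le w\Delta w$. If $w>0$, it follows that
$$\Delta (w^r)=rw^{r-1}\Delta w+r(r-1)w^{r-2}|\nabla w|^2$$
lies between $rw^{r-1}\Delta w$ and $r^2w^{r-1}\Delta w$. Now apply (2) to $w^r$. If $w$ has zeros, apply this argument to $w+\eta$ and let $\eta\downarrow0$, using monotone convergence for $r\le1$ and dominated convergence for $r>1$. ∎

**Lemma 2.** *We have $\Delta u=\Delta v-2v_{tt}$ and $2v_t^2\le v\,\Delta v$.*

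*Proof.* Parametrize $\Gamma$ along its two edges. The Jacobian is $2$ and $\Delta u=4|f_\chi'|^2$, so
$$v(s)=\int_0^\infty\!\!\int_0^\infty\Delta u\big(s+(1+i)x+(1-i)y\big)\,dx\,dy .$$
On the integrand, $\partial_\sigma+\partial_t$ acts as $\partial_x$ and $\partial_\sigma-\partial_t$ acts as $\partial_y$. Therefore
$$v_\sigma\pm v_t=-\int_0^\infty\Delta u\big(s+(1\mp i)x\big)\,dx\le0,\qquad v_{\sigma\sigma}-v_{tt}=\Delta u .$$
The wave equation on the right is the first claim. The inequalities on the left give $|v_t|\le|v_\sigma|$. Hence $2v_t^2\le|\nabla v|^2\le v\Delta v$, by Lemma 1. ∎

**Lemma 3.** *Let $w=\alpha u+v$ with $0\le\alpha\le1$. For each $\sigma\geq0$, the numbers*
$$X=\mathbb E\,w^{r-1}\Delta u,\qquad Y=\mathbb E\,w^{r-1}\Delta v$$
*satisfy $X\asymp Y$.*

*Proof.* Both are finite because $w$ is continuous and positive. Lemma 2 and an integration by parts in $t$ give
$$X=Y-2\,\mathbb E\,w^{r-1}v_{tt}=Y+(r-1)(Z+R),$$
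where
$$Z=2\,\mathbb E\,w^{r-2}v_t^2,\qquad R=2\,\mathbb E\,w^{r-2}\alpha u_tv_t .$$
By Lemmas 1 and 2,
$$(\alpha u_t)^2\le\alpha^2u\Delta u\le w\Delta u,\qquad 2v_t^2\le w\Delta v.$$
Hence $0\le Z\le Y$, and $|R|\le\sqrt{2XY}$ by the Cauchy–Schwarz inequality. Consequently
$$\min(1,r)\,Y-|r-1|\sqrt{2XY}\ \le\ X\ \le\ \max(1,r)\,Y+|r-1|\sqrt{2XY}.$$
Absorbing the square roots by the arithmetic–geometric mean inequality, we get $Y\lesssim X$ from the left inequality and $X\lesssim Y$ from the right. ∎

**Conclusion.** Put $I(w)=L(w^{r-1}\Delta u)$. For $0\le\varepsilon\le1$, Lemma 1 gives
$$I(u)\asymp M(u),\qquad I(u+\varepsilon v)\lesssim M(u+\varepsilon v),$$
and Lemmas 1 and 3 together give
$$I(v+\varepsilon u)\asymp M(v+\varepsilon u).$$
Let $(w_1,w_2)$ be either $(u,v)$ or $(v,u)$.

If $r\le1$, then $I$ is nonincreasing in $w$, so
$$M(w_1)\le M(u+v)\asymp I(u+v)\le I(w_2)\asymp M(w_2).$$

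If $r>1$, then $I$ is nondecreasing in $w$. For $0<\varepsilon\le1$ we get
$$\varepsilon^{r-1}M(w_1)\asymp I(\varepsilon w_1)\le I(w_2+\varepsilon w_1)\lesssim M(w_2+\varepsilon w_1)\lesssim M(w_2)+\varepsilon^rM(w_1).$$
Choose $\varepsilon$ small, depending only on $p$, and absorb the last term on the left. Again $M(w_1)\lesssim M(w_2)$.

Thus $M(u)\asymp M(v)$, which is (1) when $a_1=0$.

For an arbitrary polynomial, apply (2) to the subharmonic function $(|f_\chi|^2+\eta)^r$ and let $\eta\downarrow0$. This gives $|a_1|\le\|f\|_p$. Hence $\|f\|_p^p\asymp|a_1|^p+\|f-a_1\|_p^p$, and (1) holds for all Dirichlet polynomials. ∎

## 3. From polynomials to series

For admissible $f$, write $[f]=(|a_1|^p+\mathbb E(Sf)^p)^{1/p}$. This is a quasi-norm on the series for which it is finite.

**Suppose that $f\in\mathscr H^p$.** Choose polynomials $P_j\to f$ with $\|P_{j+1}-P_j\|_p\le2^{-j}$. By Section 2, $\sum_jS(P_{j+1}-P_j)<\infty$ almost everywhere. By invariance of Haar measure, for almost every $\chi$ the derivatives $(P_j)_\chi'$ converge in $L^2(i\tau+\Gamma)$ for all rational $\tau$. These cones cover the half-plane $\sigma>0$, so the derivatives converge locally uniformly there.

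Since $(P_j)_\chi\to f_\chi$ for $\sigma>1/2$, the series $f$ is admissible. Fatou's lemma gives
$$[f-P_j]\le\liminf_{k\to\infty}\,[P_k-P_j]\lesssim\|f-P_j\|_p\to0 .$$
So (1) passes from $P_j$ to $f$.

**Suppose that $f$ is admissible and $[f]<\infty$.** We may assume that $a_1=0$. It suffices to show that $f$ lies in the $[\,\cdot\,]$-closure $\mathcal C$ of the polynomials. Indeed, if $[f-P_j]\to0$, then $(P_j)$ is Cauchy in $\mathscr H^p$ by Section 2. Its limit $g\in\mathscr H^p$ satisfies $[g-P_j]\to0$ by the first part, so $f=g$.

Since $S(n^{-s})=1/\sqrt2$ for $n\ge2$, every series with absolutely summable coefficients lies in $\mathcal C$. Take $N>0$ larger than the abscissa of absolute convergence of $f$. Let $\psi$ map the unit disc conformally onto $\Gamma$ with $\psi(0)=N$, and expand
$$f(s+\psi(\zeta))=\sum_{k\ge0}g_k(s)\,\zeta^k .$$
Each $g_k$ is a finite linear combination of the series $f^{(j)}(s+N)$, so $g_k\in\mathcal C$. After twisting by almost any $\chi$, the expansion holds for all $\sigma>0$ and $|\zeta|<1$.

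Since $\Gamma+\Gamma\subset\Gamma$, we have $S(f(\cdot+z))\le Sf$ for $z\in\Gamma$. Cauchy's coefficient formula and Minkowski's inequality in $L^2(\Gamma)$ therefore give $Sg_k\le Sf$ almost everywhere. Thus the expansion converges geometrically in $[\,\cdot\,]$, and $f(\cdot+\delta)\in\mathcal C$ for every $\delta>0$.

Finally, $S(f(\cdot+\delta)-f)\le2Sf$. The left side tends to $0$ almost everywhere as $\delta\downarrow0$, by continuity of translation applied to $f_\chi'\mathbf 1_\Gamma\in L^2(\mathbb C)$. Dominated convergence gives $f\in\mathcal C$. This completes the proof of Theorem A. ∎

## 4. The matrix embedding and weak products

Let $p_1<p_2<\cdots$ be the primes. Write $\|H_\varphi\|$ and $\|H_\varphi\|_0$ for the norms of the Hankel form $(f,g)\mapsto\langle fg,\varphi\rangle$ on $\mathscr H^2$ and on $\mathscr H^2_0=\{f\in\mathscr H^2:a_1=0\}$, respectively.

The original proof of the next theorem is already short. We use its block decomposition on the whole matrix, which proves both parts at once and sharpens the equivalence $\|H_\varphi\|\asymp\|C\|_{S_2}$ to an equality.

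**Theorem B** (cf. [1, Theorem 1]). *Let $C=(c_{jk})$ be a bounded matrix on $\ell^2$, and let $\varphi(s)=\sum c_{jk}(p_{2j-1}p_{2k})^{-s}$. Then*
$$\|H_\varphi\|_0=\|C\|,\qquad\|H_\varphi\|=\|C\|_{S_2}=\|\varphi\|_2\in[0,\infty].$$

*Proof.* The equation $mn=p_{2j-1}p_{2k}$ forces $\{m,n\}$ to be $\{1,p_{2j-1}p_{2k}\}$ or $\{p_{2j-1},p_{2k}\}$. Let $c$ be the column listing all the entries of $C$. After reordering the basis, the matrix of $H_\varphi$ is the complex conjugate of
$$\begin{pmatrix}0&c^T\\c&0\end{pmatrix}\oplus\begin{pmatrix}0&C\\C^T&0\end{pmatrix}\oplus0 .$$
The first block has norm $\|c\|=\|C\|_{S_2}=\|\varphi\|_2$, and the second has norm $\|C\|\le\|C\|_{S_2}$. Deleting the row and column with index $1$ makes the first block zero. ∎

**Schatten classes** ([1, Theorem 6]). Take $C=\operatorname{diag}(j^{-1/2})$. The resulting form on $\mathscr H_0^2$ belongs to $S_q$ for every $q>2$. It has no symbol in $L^2(\mathbb T^\infty)$, since such a symbol would have all the numbers $j^{-1/2}$ among its Fourier coefficients.

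**The skew product of $\mathscr H_0^2$ is strictly larger than its weak product** ([1, Theorem 12]). Both norms are infima of $\sum\|f_l\|_2\|g_l\|_2$ with $f_l,g_l\in\mathscr H_0^2$. The weak product norm $\|F\|_\odot$ uses representations $F=\sum f_lg_l$, and the skew norm uses $F'=\sum f_lg_l'$. The inclusion is bounded by the product rule. By the open mapping theorem, it suffices to show that the norms are inequivalent. We do this directly, in place of the Schur multiplier criterion used in [1].

Take primes $q_1<\dots<q_{2n}$, and put $f=\sum_jq_{2j-1}^{-s}$ and $g=\sum_kq_{2k}^{-s}$. The primitive $F$ of $fg'$ without constant term has skew norm at most $n$. Let all the ratios $\log q_{l+1}/\log q_l$ tend to infinity. The coefficient $\log q_{2k}/\log(q_{2j-1}q_{2k})$ of $F$ then tends to $1$ if $k\ge j$, and to $0$ otherwise.

Put $c_{jk}=1/(k-j)$ for $j\neq k$ and $c_{jj}=0$, where $j,k\le n$. Hilbert's inequality says that $\|C\|\le\pi$. Theorem B, with the primes relabelled, gives
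$$\pi\|F\|_\odot\ge|\langle F,\varphi\rangle|\longrightarrow\sum_{d=1}^{n-1}\frac{n-d}{d}.$$
The last sum is asymptotic to $n\log n$, so the norms are inequivalent. ∎

Finally, [1, Corollary 9] deduces $\partial^{-1}(\mathscr H^2\odot\partial\mathscr H^2)\subseteq\mathscr H^1$ from Theorem A and a maximal theorem. This analogue of a lemma of Bourgain [10] follows from (2) alone.

**Proposition C.** *If $f,g\in\mathscr H^2$, $F'=fg'$ and $F(+\infty)=0$, then $\|F\|_1\le2\|f\|_2\|g\|_2$.*

*Proof.* By density we may take $f$ and $g$ to be polynomials. For $\eta>0$, put $w=|F_\chi|^2+|f_\chi|^4+\eta$. Then $\Delta w=|f_\chi|^2\Delta(|g_\chi|^2+4|f_\chi|^2)$, so
$$\Delta\sqrt w\le\frac{\Delta w}{2\sqrt w}\le\Delta\big(\tfrac12|g_\chi|^2+2|f_\chi|^2\big).$$
Thus $\tfrac12|g_\chi|^2+2|f_\chi|^2-\sqrt w$ is subharmonic, and its limit at infinity is at least $-\sqrt\eta$. Applying (2) and letting $\eta\downarrow0$ gives $\|F\|_1\le\tfrac12\|g\|_2^2+2\|f\|_2^2$. Replace $(f,g)$ by $(\lambda f,g/\lambda)$ and optimize over $\lambda>0$. ∎
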